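\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title{Sum-distinguishing number of hypergraphs\\ up to logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(n,m)$ be the least $N$ such that the vertices of every hypergraph with $n$ vertices and $m$ hyperedges can be labeled from $\{1,\ldots,N\}$ with no two hyperedges having the same label sum. Axenovich, Caro and Yuster showed that $m^{2-o(1)}\le s(n,m)\le o(m^2)$ when $n\le m\le n^{O(1)}$. We improve both bounds and extend the range: for all $3\le m\le 2^{n/2}$,
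$$
c\,\frac{m^2}{(\log m)^{5/2}}\le s(n,m)\le C\,\frac{m^2\sqrt{\log\log m}}{(\log m)^{3/2}}\;,
$$
where $c,C>0$ are absolute constants. We also obtain the following.
\begin{itemize}
\item For all $3\le m<2^n$, we determine $s(n,m)$ to within a factor $O(\log m\sqrt{\log\log m})$.
\item We find the order of the sum-distinguishing number of a random hypergraph over a wide range of parameters. On about $8\log_2 m$ vertices it is $m^2/(\log m)^{5/2}$.
\item The displayed bounds, with $m=n$, hold for the largest irregularity strength of an $n$-vertex hypergraph and for the distinguishing closed-neighborhood number.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph, so that $E$ is a set of nonempty subsets of $V$, and write $[N]=\{1,\ldots,N\}$. A labeling $f:V\to[N]$ is {\it distinguishing} if the sums $\sum_{v\in A}f(v)$, $A\in E$, are pairwise different. The {\it sum-distinguishing number} $s(H)$ is the least $N$ for which such a labeling exists, and
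$$
s(n,m)=\max\{s(H)\,:\,|V(H)|=n,\ |E(H)|=m\}\;.
$$
A random labeling gives $s(n,m)\le m^2$, and powers of two give $s(n,m)\le 2^{n-1}$.

This function was introduced by Axenovich, Caro and Yuster \cite{ACY}, following work of Bollob\'as and Pikhurko \cite{BP} on graphs. The main theorem of \cite{ACY} says that for $n\le m\le n^{O(1)}$, the ratio $w=m^2/s(n,m)$ tends to infinity and is at most $m^{o(1)}$. No explicit rate is stated in either direction, and the case of larger $m$ is left open. We know of no later improvement. Our main result places $w$ between two powers of $\log m$, and it puts no restriction on the number of hyperedges.

\begin{theorem}\label{t:main}
There are absolute constants $c,C>0$ such that for all integers $n,m$ with $3\le m<2^n$,
$$
c\min\left\{\frac{m^2}{(\log m)^{5/2}},\ \frac{2^n}{\sqrt n}\right\}\le s(n,m)\le
C\min\left\{\frac{m^2\sqrt{\log\log m}}{(\log m)^{3/2}},\ 2^n\right\}.
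$$
In particular, if $m\le 2^{n/2}$, then $s(n,m)=m^2/w$ with
$\Omega\big((\log m)^{3/2}/\sqrt{\log\log m}\big)\le w\le O\big((\log m)^{5/2}\big)$.
\end{theorem}

The two sides always differ by a factor $O(\log m\sqrt{\log\log m})$; we do not close this remaining gap. The lower bound uses the union bound over labelings from \cite{ACY,BP}. We apply it to a random hypergraph with only $O(\log m)$ vertices and combine it with the variance argument of Erd\H{o}s and Moser \cite{E}. Most of our work goes into the upper bound, which follows from a statement about covering a grid by hyperplanes.

\begin{theorem}\label{t:cover}
There is $c>0$ such that the following holds for all sufficiently large $N$ and all $n$. If $D$ is a set of nonzero vectors in $\{-1,0,1\}^n$ with
$$
|D|\le c\,\frac{N(\log N)^{3/2}}{\sqrt{\log\log N}}\;,
$$
then some $f\in[N]^n$ satisfies $f\cdot d\ne0$ for all $d\in D$.
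\end{theorem}

A random $f$ may be orthogonal to about $\log N$ of these vectors on average, so a first moment argument does not suffice. We use inclusion--exclusion to compare the given hyperplanes with randomly translated ones. Sieving over linearly independent sets in this way is in the spirit of Schmidt's work on random lattices \cite{Sch}; see Klartag \cite{Kl} for a recent account.

Our next result shows that for random hypergraphs the lower bound argument loses only a constant factor. Let $H(n,\mu)$ be the hypergraph on $[n]$ in which every nonempty set is a hyperedge independently with probability $\mu/2^n$.

\begin{theorem}\label{t:random}
Let $m\to\infty$ and $8\log_2m\le n\le m^{1/4}$. With probability $1-o(1)$,
$$
\frac{m^2}{1000\,n^{3/2}\log m}\le s(H(n,m))\le\frac{41\,m^2}{n^{3/2}\log m}\;.
$$
\end{theorem}

The two main applications in \cite{ACY} improve as well. For a graph $G$, let $s^*(G)$ be the sum-distinguishing number of the hypergraph formed by its distinct closed neighborhoods, and let $s^*(n)$ be the maximum of $s^*(G)$ over $n$-vertex graphs. The {\it irregularity strength} of a hypergraph, studied by Gy\'arf\'as et al.\ \cite{GJKLS}, is the least $N$ such that some labeling of the hyperedges from $[N]$ gives all vertices different weighted degrees. Let $irr(n)$ be its maximum over the $n$-vertex hypergraphs for which it is finite. The earlier bounds \cite{ACY} are $n^{2-o(1)}\le s^*(n)\le o(n^2)$ and $irr(n)\ge n^{2-o(1)}$.

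\begin{corollary}\label{c:app}
Both $s^*(n)$ and $irr(n)$ are $\Omega\big(n^2/(\log n)^{5/2}\big)$ and $O\big(n^2\sqrt{\log\log n}/(\log n)^{3/2}\big)$.
\end{corollary}

Section 2 collects the lemmas and the results we quote. Theorems \ref{t:main} and \ref{t:cover} are proved in Section 3, and Theorem \ref{t:random} and Corollary \ref{c:app} in Section 4. Section 5 discusses what remains open.

\section{Lemmas}

Logarithms are natural unless a base is shown. Put $T_n=\{-1,0,1\}^n$. We identify labelings of $[n]$ with vectors, write $x(v)$ for the $v$th coordinate of $x$, and write $\one_v$ for the $v$th unit vector. Distances are Euclidean. We say that $f$ {\it avoids} $d$ if $f\cdot d\neq0$.

All our lower bounds come from the first lemma.

\begin{lemma}\label{l:random}
If $N$ is a positive integer and $0<\mu/6\le N\sqrt n\le 2^n/24$, then
$$
\Pr[s(H(n,\mu))\le N]\le N^n\exp\left(-\frac{\mu^2}{384N\sqrt n}\right).
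$$
\end{lemma}
\begin{proof}
Let $p=\mu/2^n$ and $g=\lfloor 2^n/(12N\sqrt n)\rfloor$. Then $g\ge2$, $g\ge2^n/(24N\sqrt n)$ and $gp\le1/2$.

Fix $f\in[N]^n$. The label sum of a uniformly random subset of $[n]$ has variance at most $nN^2/4$. By Chebyshev's inequality, at least $\frac34 2^n-1$ nonempty sets have their sum within $N\sqrt n$ of the mean. These sums take at most $3N\sqrt n$ values. For each value, split the sets having that sum into groups of size $g$, discarding at most $g-1$ sets. At most $\frac142^n-1$ sets are discarded in total, so there are at least $2^{n-1}/g$ groups.

If $f$ is distinguishing, then no group contains two hyperedges. Each group, independently of the others, contains two hyperedges with probability at least $\binom g2p^2(1-p)^{g-2}\ge g^2p^2/8$. Hence $f$ is distinguishing with probability at most $\exp(-2^ngp^2/16)\le\exp(-\mu^2/(384N\sqrt n))$. Summing over $f$ gives the lemma.
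\end{proof}

The next lemma is a quantitative form of \cite[Lemma 3]{ACY}.

\begin{lemma}\label{l:anti}
Let $N$ be even, let $f$ be uniform in $[N]^n$, and let $d\in T_n$ have $q\ge1$ nonzero coordinates. For every integer $b$,
$$
\Pr[f\cdot d=b]\le\min\left\{\frac1N,\ \frac2{N\sqrt q}\right\}.
$$
\end{lemma}
\begin{proof}
For the first bound, condition on all labels but one in $\supp d$. For the second, write $f=y+(N/2)\xi$, where $y\in[N/2]^n$ and $\xi\in\{0,1\}^n$ are uniform and independent. The event requires $y\cdot d\equiv b\pmod{N/2}$, which has probability $2/N$. Given $y$, it also prescribes $\xi\cdot d$, and any one value has probability at most $\binom q{\lfloor q/2\rfloor}2^{-q}\le1/\sqrt q$.
\end{proof}

We now show that only a few coordinates matter. The idea of labeling the popular vertices first is from \cite{ACY}; here we select them iteratively.

\begin{lemma}\label{l:reduce}
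Let $N$ be even, let $K$ be a positive integer, and let $D\subseteq T_n\setminus\{0\}$ with $|D|\le KN$. There is $U\subseteq[n]$ with $|U|\le1250K^5$ and the following property. Every labeling $U\to[N]$ that avoids the vectors of $D$ supported in $U$ extends to some $f\in[N]^n$ that avoids all of $D$.
\end{lemma}
\begin{proof}
Put $R=25K^2$. Given $U$, call $d\in D$ {\it active} if $1\le|\supp d\setminus U|\le R$. Start with $U=\emptyset$. As long as some $v\notin U$ is in the support of more than $N/(2R)$ active vectors, charge these vectors and add $v$ to $U$. Each vector is charged at most $R$ times, so at the end $|U|\cdot N/(2R)\le RKN$. Thus $|U|\le1250K^5$.

Take a labeling of $U$ as in the statement, and let $\Omega$ be the set of its extensions that avoid all active vectors. If we label the remaining coordinates one at a time, then at each step the active vectors whose support is being completed forbid at most $N/(2R)<N$ values. Hence $\Omega\ne\emptyset$. Choose $f\in\Omega$ uniformly.

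Suppose that $d\in D$ has $|\supp d\setminus U|>R$, and fix an $R$-subset $I$ of $\supp d\setminus U$. Condition on the labels outside $I$. At most $N/2$ active vectors have support meeting $I$, and each excludes at most a $1/N$ fraction of $[N]^I$. So $f|_I$ is uniform on a set containing at least half of $[N]^I$. By Lemma \ref{l:anti},
$$
\Pr[f\cdot d=0]\le\frac4{N\sqrt R}=\frac4{5KN}\;.
$$
By the union bound, some $f\in\Omega$ avoids all such $d$, and hence all of $D$.
\end{proof}

The next three lemmas will show that a typical small subset of a large set $D\subseteq T_n$ is in general position, both arithmetically and geometrically. The first starts from the pigeonhole argument of Siegel's lemma.

\begin{lemma}\label{l:dual}
Let $t$ be a positive integer and let $S\subseteq T_n$ with $|S|\le t$. For all but at most $52^t$ vectors $d\in T_n$, there is $z\in\Z^n$ orthogonal to $S$ with $z\cdot d=2$ and $\|z\|_1\le32t^4$.
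\end{lemma}
\begin{proof}
Let $h=4t^2$, and let $Z$ be the set of integer vectors $z$ orthogonal to $S$ with $\|z\|_1\le h$. We first note that every $2t$-subset $I$ of $[n]$ supports a vector of $Z$ whose entries have greatest common divisor $1$. Indeed, the $(2t+1)^{2t}$ vectors in $\{0,\ldots,2t\}^I$ give at most $(4t^2+1)^t$ lists of inner products with $S$. Two of them give the same list, and we divide their difference by the greatest common divisor of its entries.

For $q\ge2$, let $C_q=\{x\in(\Z/q\Z)^n: z\cdot x=0\mbox{ for all }z\in Z\}$. If $q$ is prime, then $\dim C_q<2t$. Otherwise $C_q$ would project onto $(\Z/q\Z)^I$ for some $2t$-set $I$, although $I$ supports a vector of $Z$ that is nonzero modulo $q$. So the elements of $C_q$ are determined by a fixed set of fewer than $2t$ coordinates. For an odd prime $q$, it follows that at most $9^t$ vectors of $T_n$ reduce to an element of $C_q$. Reduction modulo $2$ maps $C_4$ into $C_2$ with kernel isomorphic to $C_2$. Hence at most $|C_4|\le|C_2|^2\le16^t$ vectors of $T_n$ reduce to an element of $C_4$.

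For $d\in T_n$, let $g(d)\in\{0,\ldots,h\}$ be the greatest common divisor of the numbers $z\cdot d$, $z\in Z$. If $g(d)\notin\{1,2\}$, then $g(d)$ is divisible by $4$ or by an odd prime $q\le h$. Since $h\le4^t$, this happens for at most $h9^t+16^t\le52^t$ vectors $d$.

Now suppose that $g(d)\in\{1,2\}$. Choose $z_0\in Z$ with $a=z_0\cdot d\in[h]$. The residues of the numbers $z\cdot d$ generate a subgroup of $\Z/a\Z$ containing $2$. A shortest representation of $2$ as a sum of these residues has distinct partial sums, and so has at most $a-1$ terms. Thus some sum $z'$ of at most $a-1$ vectors of $Z$ satisfies $z'\cdot d=2+\ell a$ for an integer $\ell$, where $|\ell|a\le(a-1)h+2\le ah$. The vector $z=z'-\ell z_0$ has $z\cdot d=2$ and $\|z\|_1\le2h^2=32t^4$.
\end{proof}

\begin{lemma}\label{l:near}
Let $t,r$ be positive integers and let $V$ be a subspace of $\R^n$ of dimension at most $t$. At most $2\cdot9^t(4n)^{16r}$ vectors of $T_n$ lie within distance $\sqrt r$ of $V$.
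\end{lemma}
\begin{proof}
We may assume $n\ge2t$. We use a theorem of Guruswami and Sinop \cite[Theorem 1.1]{GS}. For integers $t\le\ell\le n$, a real matrix $X$ with $n$ columns has $\ell$ columns such that the orthogonal projection $\Pi$ onto their span satisfies
$$
\|X-\Pi X\|_F^2\le\frac{\ell+1}{\ell+1-t}\,\min_{\operatorname{rank}Y\le t}\|X-Y\|_F^2\;,
$$
where $\|\cdot\|_F^2$ is the sum of the squared entries.

Let $P$ be the set of vectors to be counted, let $X$ have these vectors as rows, and take $\ell=2t$. The minimum above is at most $r|P|$. So there are a $2t$-set $I\subseteq[n]$ and a linear map $L:\R^I\to\R^n$ with $\sum_{d\in P}\|d-L(d|_I)\|_2^2\le2r|P|$. At least half of the vectors $d\in P$ satisfy $\|d-L(d|_I)\|_2^2\le4r$. Round every coordinate of $L(d|_I)$ to a nearest integer. Such a $d$ differs from the rounded vector in at most $16r$ coordinates, as each of them contributes at least $1/4$. There are at most $3^{2t}$ choices for $d|_I$, and then at most $(3n+1)^{16r}$ choices for $d$.
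\end{proof}

\begin{lemma}\label{l:triples}
There is an absolute constant $\gamma\in(0,1/2]$ such that for all $D\subseteq T_n$, all nonzero reals $a,b$ and all $y\in\R^n$, at most $|D|^{2-\gamma}$ pairs $(d,d')\in D^2$ satisfy $ad+bd'+y\in D$.
\end{lemma}
\begin{proof}
Let $\sigma(x)$ be the number of pairs $(d,d')\in D^2$ with $d-d'=x$, so that $\sum_x\sigma(x)^2$ is the additive energy of $D$. Shao \cite[Theorem 1.1]{Sh} proved that there is an absolute constant $\gamma>0$ such that every subset $A$ of $\{0,1,2\}^n$ has additive energy at most $|A|^{3-2\gamma}$. (The analogue for $\{0,1\}^n$ is due to Kane and Tao \cite{KT}.) By translation this applies to $D$, and we may take $\gamma\le1/2$.

Let $\rho(x)$ be the number of pairs with $ad+bd'=x$. Two applications of the Cauchy--Schwarz inequality give
$$
\Big(\sum_{x\in D-y}\rho(x)\Big)^2\le|D|\sum_x\rho(x)^2=|D|\sum_x\sigma(x/a)\sigma(x/b)\le|D|\sum_x\sigma(x)^2\le|D|^{4-2\gamma}\;,
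$$
as required.
\end{proof}

We also need the following form of Ball's cube slicing theorem.

\begin{lemma}\label{l:ball}
Let $j<n$, and suppose that each of $d_1,\ldots,d_j\in\R^n$ is at distance at least $\sqrt r>0$ from the span of the others. If $x$ is uniform in a solid cube of side $\ell$ in $\R^n$, then $(x\cdot d_1,\ldots,x\cdot d_j)$ has density at most $(\sqrt2/(\ell\sqrt r))^j$.
\end{lemma}
\begin{proof}
Ball \cite{B} proved that central sections of the unit cube of codimension $j$ have volume at most $2^{j/2}$, and by the Brunn--Minkowski inequality the same holds for all affine sections; see also \cite[Theorem 1.1]{LPP}. So the orthogonal projection of $x$ onto $\spn(d_1,\ldots,d_j)$ has density at most $(\sqrt2/\ell)^j$. By Gram--Schmidt, the linear map sending this projection to $(x\cdot d_1,\ldots,x\cdot d_j)$ multiplies volumes by at least $r^{j/2}$.
\end{proof}

The last lemma of this section is a Bonferroni-type inequality of the kind used in Brun's sieve.

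\begin{lemma}\label{l:sieve}
Let $(A_d)_{d\in D}$ be a finite family of events and put $A_S=\bigcap_{d\in S}A_d$. Let $\G$ be a nonempty family of subsets of $D$ that is closed under taking subsets. Let $\partial\G$ consist of the sets outside $\G$ that have the form $S\cup\{d\}$ with $S\in\G$ and $d\in D$. Then
$$
\Big|\Pr[\mbox{no $A_d$ occurs}]-\sum_{S\in\G}(-1)^{|S|}\Pr[A_S]\Big|\le\sum_{S\in\partial\G}\Pr[A_S]\;.
$$
\end{lemma}
\begin{proof}
Let $B$ be the set of $d$ for which $A_d$ occurs, and consider $\sum_{S\in\G,\,S\subseteq B}(-1)^{|S|}$. If $B=\emptyset$, this sum is $1$. Otherwise fix $d\in B$ and pair each $S\subseteq B\setminus\{d\}$ with $S\cup\{d\}$. A pair contributes zero unless $S\in\G$ and $S\cup\{d\}\notin\G$. So the absolute value of the sum is at most the number of members of $\partial\G$ contained in $B$. Now take expectations.
\end{proof}

\section{Proof of the main result}

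Since $1\le s(n,m)\le m^2$, we may assume in proving Theorem \ref{t:main} that $m$, and hence $n$, is large.

\subsection{Proof of the lower bound of Theorem \ref{t:main}}\label{s:lower}

For a large integer $\nu$, let $N=\lfloor2^\nu/(24\sqrt\nu)\rfloor$ and $\mu=4\nu2^{\nu/2}$. Lemma \ref{l:random} applies and gives
$$
\Pr[s(H(\nu,\mu))\le N]\le2^{\nu^2}e^{-\nu^2}<\frac12\;.
$$
By Markov's inequality, $H(\nu,\mu)$ has at most $2\mu$ hyperedges with probability at least $1/2$. Adding hyperedges cannot decrease $s$. Hence there is a hypergraph $H_\nu$ on $[\nu]$, containing all singletons, with
$$
|E(H_\nu)|\le9\nu2^{\nu/2}\qquad\mbox{and}\qquad s(H_\nu)\ge\frac{2^\nu}{24\sqrt\nu}\;.
$$
Given $n$ and $m$, take the largest $\nu\le n$ with $9\nu2^{\nu/2}\le m$. Adding vertices and hyperedges to $H_\nu$ shows that $s(n,m)\ge2^\nu/(24\sqrt\nu)$. If $\nu=n$, we are done. Otherwise, the maximality of $\nu$ gives
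\begin{equation}\label{e:nu}
2^\nu>\frac{m^2}{162(\nu+1)^2}\;.
\end{equation}
As $\nu\le2\log_2m$, we get $s(n,m)\ge s(H_\nu)=\Omega(m^2/(\log m)^{5/2})$. \qed

\subsection{Proof of Theorem \ref{t:cover} and the upper bound of Theorem \ref{t:main}}\label{s:upper}

For each pair of hyperedges of a hypergraph, take the difference of their characteristic vectors. This gives at most $\binom m2$ nonzero vectors of $T_n$, and a labeling is distinguishing exactly when it avoids all of them. Theorem \ref{t:cover} provides such a labeling with $N=\lceil Cm^2\sqrt{\log\log m}/(\log m)^{3/2}\rceil$ for a large constant $C$. As $s(n,m)\le2^{n-1}$, it remains only to prove Theorem \ref{t:cover}.

Here is the plan. For $b\in\{0,2\}^D$, let $P_b$ be the probability that a uniform $f\in[N]^n$ satisfies $f\cdot d\ne b_d$ for all $d\in D$. We want $P_0>0$. Convexity shows that $P_b$ is not too small for some $b$. We then show that $P_b$ hardly depends on $b$. The reason is that for most small sets $S\subseteq D$, one short integer translation carries the solutions of the system $f\cdot d=0$, $d\in S$, to those of $f\cdot d=b_d$, $d\in S$. So the inclusion--exclusion expansions of $P_0$ and $P_b$ nearly agree term by term.

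We may assume that $N$ is even. All estimates below are for $N$ larger than an absolute constant. With $\gamma$ from Lemma \ref{l:triples}, set
$$
k=\log N,\quad \delta=\frac\gamma{400},\quad t=\lfloor\delta k\rfloor,\quad r=\left\lfloor\frac{\delta k}{\log k}\right\rfloor,\quad
\beta=\frac5{N\sqrt r},\quad\lambda=\frac t{10},\quad M=\frac\lambda\beta\;.
$$
Then $M=Nt\sqrt r/50=\Theta(Nk^{3/2}/\sqrt{\log k})$, and in particular $M\ge N$. It suffices to prove that $P_0>0$ whenever $|D|\le M$.

\vspace{6pt}\noindent
{\bf Step 1:} Reducing the dimension.
Apply Lemma \ref{l:reduce} with $K=\lceil M/N\rceil\le k^{3/2}$. It leaves only the vectors supported in a set of at most $1250k^{15/2}\le k^8$ coordinates. After adding unused coordinates, we may assume that $n=\lfloor k^8\rfloor$. We may also keep just one vector from each pair $\{d,-d\}$, so that no two vectors of $D$ are proportional. As $4n\le k^9$ and $\delta\le1/800$, the bounds in Lemmas \ref{l:dual} and \ref{l:near} satisfy
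\begin{equation}\label{e:few}
52^t\le N^{1/4}\qquad\mbox{and}\qquad 2\cdot9^t(4n)^{16r}\le N^{147\delta}\le N^{1/4}\;.
\end{equation}
From now on, $f$ is uniform in $[N]^n$, and $P_b$ refers to this reduced set $D$.

\vspace{6pt}\noindent
{\bf Step 2:} Translating the hyperplanes at random.
Let $X$ be the number of $d\in D$ with $f\cdot d\in\{0,2\}$. By Lemma \ref{l:near} with $V=\{0\}$ and \eqref{e:few}, at most $N^{1/4}$ vectors of $D$ have support of size at most $r$. So Lemma \ref{l:anti} gives
$$
\E X\le\frac{4M}{N\sqrt r}+\frac{2N^{1/4}}N\le\lambda+1\;.
$$
For fixed $f$, a uniform $b\in\{0,2\}^D$ satisfies $b_d\ne f\cdot d$ for all $d$ with probability exactly $2^{-X}$. The average of $P_b$ over $b$ is therefore $\E\,2^{-X}$. By Jensen's inequality, there is $b^*\in\{0,2\}^D$ with
\begin{equation}\label{e:shifted}
P_{b^*}\ge2^{-\lambda-1}\;.
\end{equation}

\vspace{6pt}\noindent
{\bf Step 3:} Comparing $P_0$ with $P_{b^*}$.
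Call $S\subseteq D$ {\it good} if $|S|\le t$ and the following hold.
\begin{enumerate}[(G1)]
\item For each $d\in S$ there is $z_d\in\Z^n$, orthogonal to $S\setminus\{d\}$, with $z_d\cdot d=2$ and $\|z_d\|_1\le32t^4$.
\item Each $d\in S$ is at distance at least $\sqrt r$ from $\spn(S\setminus\{d\})$.
\item $D\cap\spn S=S$.
\end{enumerate}
Let $\G$ be the family of good sets; it contains $\emptyset$. Conditions (G1) and (G2) pass to subsets. So does (G3), since good sets are linearly independent. Thus $\G$ is closed under taking subsets. For $S\subseteq D$ and $b\in\{0,2\}^D$, put
$$
F(S,b)=\{x\in\Z^n\,:\,x\cdot d=b_d\mbox{ for all }d\in S\}\;.
$$
We postpone the proofs of the next two lemmas to the end of the section.

\begin{lemma}\label{l:good}
For $1\le j\le t$, at most $e^{-t}M^j/j!$ of the $j$-subsets of $D$ are not good.
\end{lemma}

\begin{lemma}\label{l:local}
Let $S$ be a good set of size $j$ and let $b\in\{0,2\}^D$.
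\begin{enumerate}[(a)]
\item If $u\in T_n\setminus\spn S$ and $a\in\Z$, then $\Pr[f\in F(S,b)\mbox{ and }f\cdot u=a]\le k^{14}\beta^j/N$.
\item $\big|\Pr[f\in F(S,b)]-\Pr[f\in F(S,0)]\big|\le k^{20}\beta^j/N$.
\end{enumerate}
\end{lemma}

Fix $b\in\{0,2\}^D$ and apply Lemma \ref{l:sieve} to the events $f\cdot d=b_d$. A set $S'\in\partial\G$ has the form $S\cup\{u\}$ with $S$ good, and $u\notin\spn S$ by (G3). Since $1/N\le k\beta$, Lemma \ref{l:local}(a) gives $\Pr[f\in F(S',b)]\le k^{15}\beta^{|S'|}$. The members of $\partial\G$ of size at most $t$ are counted by Lemma \ref{l:good}. The others have size $t+1$, so there are at most $M^{t+1}/(t+1)!$ of them. Using $\beta M=\lambda$, we obtain
$$
\Big|P_b-\sum_{S\in\G}(-1)^{|S|}\Pr[f\in F(S,b)]\Big|
\le k^{15}\left(e^{-t}\sum_{j=1}^t\frac{\lambda^j}{j!}+\frac{\lambda^{t+1}}{(t+1)!}\right)\le2k^{15}e^{\lambda-t}\;,
$$
because $\lambda^{t+1}/(t+1)!\le(e/10)^{t+1}\le e^{-t}$. By Lemma \ref{l:local}(b), the alternating sums for $b=0$ and $b=b^*$ differ by at most
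$$
\sum_{j=0}^t\frac{M^j}{j!}\cdot\frac{k^{20}\beta^j}N\le\frac{k^{20}e^\lambda}N\le k^{20}e^{\lambda-t}\;.
$$
Now $t=10\lambda$ and $\lambda=\Theta(k)$, so \eqref{e:shifted} yields
$$
P_0\ge2^{-\lambda-1}-5k^{20}e^{-9\lambda}>0\;.
$$
This proves Theorem \ref{t:cover}, subject to the two postponed lemmas.

\begin{proof}[Proof of Lemma \ref{l:good}]
We count the ordered $j$-tuples of distinct vectors of $D$ whose underlying set $S$ is not good.

If (G1) or (G2) fails, choose the position of a vector at which it fails, and then the other $j-1$ vectors. By Lemmas \ref{l:dual} and \ref{l:near} and by \eqref{e:few}, at most $2N^{1/4}$ choices remain for the failing vector. So there are at most $2tN^{1/4}M^{j-1}\le2tN^{-3/4}M^j$ such tuples.

Suppose that (G1) holds and (G3) fails, so some $u\in D\setminus S$ can be written as $\sum_{d\in S}c_dd$. Each $2c_d=z_d\cdot u$ is an integer of absolute value at most $32t^4$. No two vectors of $D$ are proportional, so at least two coefficients are nonzero. Thus
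$$
u=c_dd+c_{d'}d'+y\;,
$$
where $d,d'\in S$ are distinct, $c_dc_{d'}\ne0$, and $y$ lies in $V=\spn(S\setminus\{d,d'\})$.

There are at most $t^2$ choices for the positions of $d$ and $d'$, at most $M^{j-2}$ for the other vectors, and at most $(64t^4)^2$ for the two coefficients. Now $V$ is fixed, and its vectors are determined by a fixed set of at most $t$ coordinates. Each coordinate of $y=u-c_dd-c_{d'}d'$ has at most $27$ possible values, so there are at most $27^t$ choices for $y$. Lemma \ref{l:triples} then leaves at most $M^{2-\gamma}$ choices for $(d,d')$. The number of tuples of this second kind is thus at most
$$
t^2(64t^4)^2\,27^tM^{j-\gamma}\le N^{4\delta-\gamma}M^j\;.
$$
The two counts add up to at most $N^{-\delta}M^j\le e^{-t}M^j$. Dividing by $j!$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Fix vectors $z_d$ as in (G1). Let $F=F(S,b)$ and $Q=[-N/n,\,N+N/n]^n$. We first show that
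\begin{equation}\label{e:count}
|F\cap Q|\le e^4\beta^jN^n\;.
\end{equation}
Consider the points $x+\sum_{d\in S}i_dz_d$, where $x\in F\cap Q$ and $i_d\in\{0,\ldots,n-1\}$. The inner product of such a point with $d\in S$ is $b_d+2i_d$, so these are $n^j|F\cap Q|$ distinct integer points. The axis-parallel unit cubes centered at them have disjoint interiors. As $32t^5n+1\le N/n$, they all lie in the cube $[-2N/n,\,N+2N/n]^n$, which has side $\ell=N(1+4/n)$. Every point $x'$ of these unit cubes satisfies $x'\cdot d-b_d\in[-n/2,\,5n/2]$ for all $d\in S$. By (G2) and Lemma \ref{l:ball}, comparing volumes gives
$$
n^j|F\cap Q|\le\ell^n\left(\frac{3\sqrt2\,n}{\ell\sqrt r}\right)^j\le e^4N^n(n\beta)^j\;,
$$
which is \eqref{e:count}.

(a) For $v\in[n]$, the integer vector $y_v=2\cdot\one_v-\sum_{d\in S}d(v)z_d$ is orthogonal to $S$ and has $\|y_v\|_\infty\le34t^5$. If $y_v\cdot u=0$ for every $v$, then $2u=\sum_{d\in S}(z_d\cdot u)d$, contrary to $u\notin\spn S$. So some $y=y_v$ has $y\cdot u\ne0$.

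Let $B=\{x\in F\cap[N]^n:x\cdot u=a\}$. For integers $0\le i\le N/(34t^5n)$, the translates $B+iy$ lie in $F\cap Q$. They are disjoint, since they have different inner products with $u$. By \eqref{e:count} and the bounds $t\le k$ and $n\le k^8$,
$$
\frac{|B|}{N^n}\le\frac{34t^5n}N\,e^4\beta^j\le\frac{k^{14}\beta^j}N\;.
$$

(b) No unit vector lies in $\spn S$. Indeed, if $\one_v=\sum_{d\in S}c_dd$, then each $2c_d=z_d(v)$ is an integer, so $|c_d|\ge1/2$ for some $d$. This $d$ is within distance $2<\sqrt r$ of $\spn(S\setminus\{d\})$, contradicting (G2).

Let $z$ be the sum of the vectors $z_d$ over those $d\in S$ with $b_d=2$. Then $F(S,b)=F(S,0)+z$ and $\|z\|_1\le32t^5$. If $f+z\notin[N]^n$, then for some $v$ the label $f(v)$ is one of $|z(v)|$ specified values. Applying (a) with $u=\one_v$ to each of these values gives
$$
\Pr[f\in F(S,0)]-\Pr[f\in F(S,b)]\le\Pr\big[f\in F(S,0),\ f+z\notin[N]^n\big]\le\|z\|_1\frac{k^{14}\beta^j}N\le\frac{k^{20}\beta^j}N\;.
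$$
The same argument with $-z$ bounds the opposite difference.
\end{proof}

\section{Proofs of Theorem \ref{t:random} and Corollary \ref{c:app}}

\subsection{Proof of Theorem \ref{t:random}}

Both values of $N$ used below satisfy $m^{8/5}\le N\le m^2$ for large $m$. Also, $2^n\ge m^8$. For the lower bound, take $N=\lfloor m^2/(1000n^{3/2}\log m)\rfloor$. Lemma \ref{l:random} applies and gives
$$
\Pr[s(H(n,m))\le N]\le m^{2n}m^{-1000n/384}=o(1)\;.
$$

For the upper bound we use the second moment method. Let $N$ be the least even integer that is at least $40m^2/(n^{3/2}\log m)$, and let $p=m/2^n$. Let $Y$ contain each point of $\{0,1\}^n$ independently with probability $p$. For $f\in[N]^n$, let $G_f$ be the graph on $\{0,1\}^n$ that joins distinct $x,x'$ when $f\cdot x=f\cdot x'$. It suffices to show that with probability $1-o(1)$, the set $Y$ is independent in some $G_f$.

For a graph $G$ on $\{0,1\}^n$, put $\mu(G)=p^2|E(G)|$ and $\Delta(G)=p^3\sum_x\deg_G(x)^2$. The inequalities of Harris and Janson \cite[Theorem 8.1.1]{AS} give
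\begin{equation}\label{e:janson}
(1-p^2)^{|E(G)|}\le\Pr[Y\mbox{ is independent in }G]\le e^{-\mu(G)+\Delta(G)}\;.
\end{equation}
The left side is $(1-o(1))e^{-\mu(G)}$ uniformly in $G$, because $p^2\mu(G)\le p^2m^2=o(1)$.

We first discard atypical labelings. Let $f$ be uniform in $[N]^n$. By conditioning on all but $i$ suitable coordinates, $f$ is orthogonal to a given $i$-dimensional subspace with probability at most $N^{-i}$. No three points of $\{0,1\}^n$ are collinear, so
$$
\E\,\Delta(G_f)\le m^3(N^{-2}+2^{-n})\le2m^3/N^2\;.
$$
The Hamming distance $q$ of two independent uniform points of $\{0,1\}^n$ satisfies $\E[1/(q+1)]\le2/(n+1)$. Since $q^{-1/2}\le(2/(q+1))^{1/2}$ for $q\ge1$, Lemma \ref{l:anti} and Jensen's inequality give $\E\,\mu(G_f)\le2m^2/(N\sqrt n)$. By Markov's inequality, the set $W$ of labelings $f$ with
$$
\mu(G_f)\le\frac{n\log m}5\qquad\mbox{and}\qquad\Delta(G_f)\le\frac{8m^3}{N^2}
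$$
has size at least $N^n/2$. Note that $m^3/N^2=o(1)$.

For labelings $f,f'$, let $\rho(f,f')$ be the probability that both are orthogonal to $x-x'$, where $x,x'$ are independent and uniform in $\{0,1\}^n$. Call $(f,f')$ {\it correlated} if $\rho(f,f')>N^{-3/2}$. Let $j=\lfloor n/2\rfloor$, and let $d_1,\ldots,d_j$ be independent copies of $x-x'$. An affine subspace of dimension $i$ is parametrized by $i$ coordinates, and so contains at most $2^i$ points of $\{0,1\}^n$ (see Odlyzko \cite{O}). Hence, given the earlier vectors, each $d_i$ lies in their span with probability at most $2^{j-n}\le N^{-2}$. For independent uniform $f,f'$ we get
$$
\E\,\rho(f,f')^j\le\E\,N^{-2\dim\spn(d_1,\ldots,d_j)}\le(2N^{-2})^j\;.
$$
So the fraction of correlated pairs is at most $(2N^{-1/2})^j\le m^{-n/4}$.

Let $I_f$ be the indicator that $Y$ is independent in $G_f$, and put $J_f=I_f/\E I_f$, with expectations now taken over $Y$. Let $f,f'\in W$. We have
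$$
\mu(G_f\cup G_{f'})\ge\mu(G_f)+\mu(G_{f'})-m^2\rho(f,f'),\qquad
\Delta(G_f\cup G_{f'})\le2\Delta(G_f)+2\Delta(G_{f'})=o(1)\;.
$$
As $m^2N^{-3/2}=o(1)$, \eqref{e:janson} gives $\E[J_fJ_{f'}]\le1+o(1)$ uniformly over the pairs that are not correlated. For every pair, it gives $\E[J_fJ_{f'}]\le1/\E I_f\le2m^{n/5}$. Thus $J=\sum_{f\in W}J_f$ has mean $|W|$ and
$$
\E J^2\le(1+o(1))|W|^2+2N^{2n}m^{-n/4}m^{n/5}=(1+o(1))|W|^2\;.
$$
By Chebyshev's inequality, $J>0$ with probability $1-o(1)$. \qed

\subsection{Proof of Corollary \ref{c:app}}

By \cite[Lemma 1]{ACY}, $s^*(n)\le s(n,n)\le s^*(2n)$ for $n\ge2$. Adding an isolated vertex shows that $s^*(n)$ is nondecreasing, so the bounds on $s^*(n)$ follow from Theorem \ref{t:main}.

If an $n$-vertex hypergraph has finite irregularity strength, then the $n$ rows of its vertex--hyperedge incidence matrix are distinct. Applying Theorem \ref{t:cover} to their $\binom n2$ differences, as in Section \ref{s:upper}, gives the upper bound on $irr(n)$.

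For the lower bound, take the hypergraph $H_\nu$ chosen in Section \ref{s:lower} for $m=n$. Here $\nu<n$, and \eqref{e:nu} shows that $2^\nu>n$ for large $n$. So we can add hyperedges on $[\nu]$ until there are exactly $n$. Since all singletons are present, the dual hypergraph has $n$ vertices and $\nu$ distinct nonempty hyperedges. Its irregularity strength is finite and at least $s(H_\nu)=\Omega(n^2/(\log n)^{5/2})$. \qed

\section{Concluding remarks and open problems}

In view of Theorem \ref{t:random}, we conjecture that $s(n,m)=\Theta(m^2/(\log m)^{5/2})$ for $m\le2^{n/2}$. Our upper bound exceeds this by two factors of different origin. The factor $\sqrt{\log\log m}$ comes from the term $(4n)^{16r}$ in Lemma \ref{l:near}. The factor $\log m$ seems harder to remove. The set $D$ may have rank $O(\log N)$, so a sieve over linearly independent sets must stop after $O(\log N)$ levels. The conjecture, however, concerns labelings with about $(\log N)^2$ expected collisions.

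Determining $s(n,2^n-1)$ is the distinct subset sums problem of Erd\H{o}s \cite{E}. Powers of two are not optimal there, as the labels $3,5,6,7$ already show, and a disproof of the conjectured bound $\Omega(2^n)$ is reported in \cite{AB}. We prove nothing new about that problem. Any upper bound for it can replace $2^n$ in Theorem \ref{t:main}, by monotonicity in $m$. Section \ref{s:lower} does show that $O(n2^{n/2})$ of the $2^n$ subsets already force the Erd\H{o}s--Moser bound $\Omega(2^n/\sqrt n)$.

Finally, one may ask for the least number of hyperplanes through the origin, with normals in $\{-1,0,1\}^n$, that cover $[N]^n$ for some $n$. By Theorem \ref{t:cover} and Section \ref{s:lower}, it is $\Omega(N(\log N)^{3/2}/\sqrt{\log\log N})$ and $O(N(\log N)^{5/2})$. We do not know whether its order changes when the normals are required to be all the differences of a set of $0/1$ vectors.

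\end{document}
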